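\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\mathcal W_2}
\newcommand{\aL}{\alpha_{\mathrm{LSI}}}
\newcommand{\aT}{\alpha_{\mathrm{TI}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\law}{law}

\title{Coarse-graining of non-reversible diffusions with fluctuating noise:\\ sharp relative entropy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

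\begin{document}
\maketitle

\begin{abstract}
We study the effective dynamics obtained from a non-reversible stochastic differential equation by conditional expectations. Hartmann, Neureither and Sharma bounded the relative entropy between the true and the effective time marginals by $A\eps+B$, where $\eps$ measures the scale separation. The remainder $B$ does not vanish with $\eps$ when the noise on the resolved variables depends on the unresolved ones. We prove a bound of order $\eps\log(1/\eps)$ with no remainder. It covers nonlinear coarse-graining maps, needs only part of the hypotheses of their Wasserstein estimate, and is uniform for large times under a moment bound. An example shows that the rate is optimal: under these hypotheses the bound $A\eps$ is false. When the resolved noise does not fluctuate, we also lower their path-space bound from order $1$ to order $\eps$, with the best constant.
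\end{abstract}

\section{Introduction}

A diffusion in many variables is often of interest only through a few of them. These resolved variables do not satisfy a closed equation. A common closure averages their drift and diffusion matrix against the invariant measure, conditioned on their current value, and the result is called the \emph{effective dynamics}. Relative entropy is a demanding test of this approximation, because it controls all bounded observables, however irregular.

\subsection{Key observations}

Consider the slow-fast system
\begin{equation}\label{eq:sf}
\begin{aligned}
dX_t&=f_1(X_t,Y_t)\,dt+\sqrt2\,\sigma_1(X_t,Y_t)\,dW^1_t,\\
dY_t&=\eps^{-1}f_2(X_t,Y_t)\,dt+\sqrt{2/\eps}\,\sigma_2(X_t,Y_t)\,dW^2_t,
\end{aligned}
\end{equation}
and put $\gamma_i=\sigma_i\sigma_i^T$. Let $\hat\rho_t$ and $\eta_t$ be the time marginals of $X$ and of the effective dynamics, and let $\hat\rho_{[0,t]}$ and $\hat\nu_{[0,t]}$ be their path laws. For equal initial laws, Hartmann, Neureither and Sharma \cite[Propositions 3.2 and 3.6]{HNS} obtain
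\begin{equation}\label{eq:old}
\cH(\hat\rho_t|\eta_t)\le A\eps+B,\qquad \cH(\hat\rho_{[0,t]}|\hat\nu_{[0,t]})\le A'\eps+B't,
\end{equation}
the second bound for $\gamma_1=\gamma_1(x)$. The remainder $B$ is of order one when $\gamma_1$ depends on $y$, and $B'$ is of order one when $f_1$ does.

There is a real obstacle behind $B$. If $\gamma_1$ fluctuates, the two path laws are mutually singular. Moreover $\hat\rho_t$ solves a Fokker--Planck equation whose diffusion matrix is close to the effective one only in a mean-square sense. This information alone does not stop $\hat\rho_t$ from oscillating on small spatial scales, and relative entropy detects such oscillations.

Three observations overcome this. First, a coupling with feedback controls the error above a small length scale. Second, the oscillations below that scale are paid for, on average in time, by the dissipation of the Wasserstein distance between $\hat\rho_t$ and its own mollification. Third, the entropy of the \emph{full} system decreases, and this turns the averaged bound into one that holds at every time.

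\subsection{Relevant previous works}

The closure goes back to the exact mimicking equation of Gy\"ongy \cite{Gy}. Legoll and Leli\`evre \cite{LL} introduced the use of conditional Log-Sobolev inequalities to estimate its error. Their method was extended to vector-valued maps in \cite{DLPSS}, to non-reversible diffusions in \cite{HNS}, and to Markov chains in \cite{HS}. Pathwise bounds for non-reversible systems are in \cite{LLS}. Duong, Hartmann and Ottobre \cite{DHO} study the long-time behaviour of the closure and compare it with averaging. For averaging with fluctuating noise, rates are known for sufficiently smooth observables; see e.g.\ \cite{RSX}.

The first bound in \eqref{eq:old} rests on a stability estimate of Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. That estimate, like the later one of Ren and Wang \cite{RW}, involves derivatives of the perturbed diffusion matrix. The smallness of these derivatives is not available here.

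We borrow several ideas. The feedback coupling in Lemma~\ref{lem:couple} is Wang's coupling by change of measure \cite{Wa}; for a Gaussian reference law the resulting inequality is due to Eldan, Mikulincer and Zhai \cite{EMZ}. The dissipation of $\W$ by the diffusion term was exploited by Bolley, Gentil and Guillin \cite{BGG}. Entropy balances for filters appear in \cite{MN}, and Anugu and Borkar \cite{AB} use the filter to obtain strong and weak averaging rates.

\subsection{Main results, novelty and outline}

For \eqref{eq:sf} and $t\ge1$, our estimates take the form
\[
\cH(\hat\rho_t|\eta_t)\le A\,\eps\log(1/\eps),\qquad \cH(\hat\rho_{[0,t]}|\hat\nu_{[0,t]})\le A'\eps\,t .
\]
The first is Theorem~\ref{thm:main}, which holds for general diffusion matrices, nonlinear maps and all $t>0$. The second is Theorem~\ref{thm:path}, for $\gamma_1=\gamma_1(x)$. Theorem~\ref{thm:sharp} and Remark~\ref{rem:OU} show that neither rate can be improved.

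\subsubsection*{Novelty}
Both remainders in \eqref{eq:old} are removed. The marginal estimate asks for no bound on any derivative of the invariant density or of the fluctuating diffusion matrix. Its hypotheses are among those of \cite[Theorems 2.7 and 2.13]{HNS}, where they give a Wasserstein bound that grows exponentially in time. The logarithm is a feature of the problem: errors created on about $\log(1/\eps)$ different scales can all be present at the same instant.

\subsubsection*{Organisation of the article}
Section~\ref{sec:est} states the estimates. Section~\ref{sec:scale} applies them to \eqref{eq:sf} and proves their sharpness. Section~\ref{sec:disc} discusses their limits. Appendices~\ref{app:main} and~\ref{app:path} prove the upper bounds.

\section{Quantitative estimates}\label{sec:est}

Let $Z$ solve
\begin{equation}\label{eq:sde}
dZ_t=f(Z_t)\,dt+\sqrt2\,\sigma(Z_t)\,dW_t
\end{equation}
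in $\R^n$. Put $\gamma=\sigma\sigma^T$, $\cL=f\cdot\nabla+\gamma:\nabla^2$ and $\rho_t=\law(Z_t)$, and let $\xi:\R^n\to\R^k$ be the coarse-graining map. The first assumption is qualitative.

\begin{assume}\label{ass:qual}
The maps $f,\sigma,\xi$ are smooth. The matrices $\gamma$ and $\nabla\xi\nabla\xi^T$ are bounded and uniformly positive definite. The process does not explode and has a unique invariant probability measure $\mu$. Finally, $\cH(\rho_0|\mu)<\infty$ and $\E|\xi(Z_0)|^2<\infty$.
\end{assume}

\subsection{Preliminaries}

We write $\cH$ for relative entropy, $\W$ for the quadratic Wasserstein distance, $\cI(p)=\int|\nabla p|^2/p$ for the Fisher information, and $|v|_A^2=v\cdot Av$. A measure $\zeta$ on $\R^n$ has marginal $\hat\zeta=\xi_\#\zeta$ and conditional measures $\bar\zeta_x$ on the level sets $\Sigma_x=\xi^{-1}(x)$, which carry their intrinsic distance. Set
\[
m(\zeta)=\int\cH(\bar\zeta_x|\bar\mu_x)\,d\hat\zeta(x),\qquad m_t=m(\rho_t),\qquad H_t=\cH(\rho_t|\mu)=\cH(\hat\rho_t|\hat\mu)+m_t .
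\]
We use the standard entropy-dissipation inequality (see \cite[Section 2.1.1]{HNS}):
\begin{equation}\label{eq:EDI}
H_t+\int_s^t\!\!\int\Big|\nabla\log\frac{\rho_r}{\mu}\Big|_\gamma^2d\rho_r\,dr\le H_s,\qquad 0\le s\le t.
\end{equation}

\subsection{Projected and effective dynamics}

Put $M=\nabla\xi\,\gamma\,\nabla\xi^T$ and
\[
\hat F(t,x)=\int\cL\xi\,d\bar\rho_{t,x},\quad \hat\Gamma(t,x)=\int M\,d\bar\rho_{t,x},\quad F(x)=\int\cL\xi\,d\bar\mu_x,\quad \Gamma(x)=\int M\,d\bar\mu_x .
\]
Our drifts have the opposite sign to those of \cite{HNS}. We say that a curve $q$ solves $\mathrm{FP}(b,a)$ if $\partial_tq=\nabla^2:(aq)-\nabla\cdot(bq)$ in distributions. By It\^o's formula, $\hat\rho$ solves $\mathrm{FP}(\hat F,\hat\Gamma)$ and $\hat\mu$ is a stationary solution of $\mathrm{FP}(F,\Gamma)$. The effective dynamics is
\[
d\bar X_t=F(\bar X_t)\,dt+\sqrt{2\Gamma(\bar X_t)}\,dB_t,\qquad \eta_t=\law(\bar X_t).
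\]

\begin{assume}\label{ass:quant}
There are constants $\aL,\aT>0$, $\kappa\ge0$ and $\Lambda\ge1$ such that:
\begin{enumerate}[label=(A\arabic*),topsep=2pt,itemsep=0pt]
\item For all $x$ and all probability measures $\zeta$ on $\Sigma_x$,
\[
\cH(\zeta|\bar\mu_x)\le\frac1{2\aL}\int\Big|\nabla_{\Sigma_x}\log\frac{d\zeta}{d\bar\mu_x}\Big|^2d\zeta,\qquad \W^2(\zeta,\bar\mu_x)\le\frac2{\aT}\cH(\zeta|\bar\mu_x).
\]
\item $\cL\xi$ is $\kappa$-Lipschitz on every $\Sigma_x$.
\item $\Lambda^{-1}\Id\le M\le\Lambda\Id$, and $F$ and $\Gamma$ are $\Lambda$-Lipschitz.
\end{enumerate}
\end{assume}

The Lipschitz bounds in (A3) are those that define the Gronwall constant of \cite[Theorem 2.13]{HNS}. A sufficient condition for them is \cite[Lemma C.1]{HNS}. Unless stated otherwise, $C$ denotes a constant that depends only on $k$ and $\Lambda$.

Let $\ell>0$ satisfy $|v|^2_{\gamma(z)}\ge\ell|\Pi_zv|^2$ for all $z$ and $v$, where $\Pi_z$ is the orthogonal projection onto the tangent space of the level set through $z$. One can always take $\ell=\lambda_{\min}(\gamma)$, the infimum of the eigenvalues of $\gamma$. For \eqref{eq:sf} one can take $\ell=\lambda_{\min}(\gamma_2)/\eps$. Our small parameter is
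\[
\delta=\frac1{\ell\,\aL}\Big(1+\frac{\kappa^2}{\aT}\Big).
\]
Define the defect $d_t=m_t+\int|\hat F-F|^2d\hat\rho_t$. By (A1) and (A2), $d_t\le(1+2\kappa^2/\aT)m_t$. The Log-Sobolev inequality with \eqref{eq:EDI} gives the first of the following bounds, and Pinsker's inequality gives the second:
\begin{equation}\label{eq:basic}
\int_s^td_r\,dr\le\delta\,(H_s-H_t),\qquad \int|\hat\Gamma-\Gamma|^2d\hat\rho_t\le Cm_t .
\end{equation}
Also, if $\phi:\R^n\to\R^k$ is $L$-Lipschitz on every $\Sigma_x$ and centred under every $\bar\mu_x$, then the Poincar\'e and Talagrand inequalities give
\begin{equation}\label{eq:var}
\int|\phi|^2d\rho_t\le L^2\Big(\frac{2k}{\aL}+\frac{4m_t}{\aT}\Big).
\end{equation}
This applies to $\cL\xi-F\circ\xi$. Hence $\hat F$ is well defined, and the second moments of $\hat\rho_t$ are locally bounded.

\subsection{Relative entropy estimate}

\begin{thm}\label{thm:main}
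Let Assumptions~\ref{ass:qual} and~\ref{ass:quant} hold. For $t>0$ put
\[
T=\min\{t,1\},\qquad \Theta_t=1+\sup_{t-T\le s\le t}\int|F|^2d\hat\rho_s .
\]
There is $C=C(k,\Lambda)$ such that, for every $t>0$,
\begin{equation}\label{eq:main}
\cH(\hat\rho_t|\eta_t)+m_t\le\cH(\hat\rho_0|\eta_0)+C\,\delta\log\Big(2+\frac T\delta\Big)\Big[\frac{1+\cH(\rho_0|\mu)}{T}+\Theta_t\Big].
\end{equation}
If $\eta_0=\hat\rho_0$ and $t\le1$, then also
\begin{equation}\label{eq:main2}
\cH(\hat\rho_t|\eta_t)+m_t\le Cm_0+C\,\delta\log\Big(2+\frac t\delta\Big)\Big[\cH(\rho_0|\mu)+\Theta_t+\sup_{s\le t}\cI(\eta_s)\Big].
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:main}. The left-hand side equals the relative entropy of the full law $\rho_t$ with respect to its reconstruction $\int\bar\mu_x\,d\eta_t(x)$.

\begin{remark}[The moment $\Theta_t$]\label{rem:moment}
Finiteness of $\Theta_t$ is automatic: Gronwall's lemma gives $\Theta_t\le Ce^{Ct}(1+\int|F|^2d\hat\rho_0+\delta H_0)$. For every $c>0$, the entropy inequality also gives
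\[
\Theta_t\le1+c^{-1}\Big(H_0+\log\int e^{c|F|^2}d\hat\mu\Big).
\]
So \eqref{eq:main} is uniform in $t\ge1$ if, for example, $F$ is bounded or $\hat\mu$ has Gaussian tails. No mixing rate for the effective dynamics is needed.
\end{remark}

\begin{remark}[Prepared data]
Estimate \eqref{eq:main2} has no initial layer when $m_0=0$. If $\nabla\Gamma$ is also $\Lambda$-Lipschitz, then $\sup_{s\le1}\cI(\eta_s)\le C(1+\cI(\eta_0))$. Indeed, the translate $q_s=\eta_s(\cdot+h)$ then solves $\mathrm{FP}(b,\Gamma)$ with $|b-F|\le C|h|(1+|\nabla\log q_s|)$. Lemma~\ref{lem:couple} and the contraction of the Hellinger distance give
\[
\|\sqrt{q_s}-\sqrt{\eta_s}\|_2^2\le C|h|^2\Big[\cI(\eta_0)+\int_0^s(1+\cI(\eta_r))\,dr\Big].
\]
The integral is finite by \eqref{eq:deBruijn} when $\cI(\eta_0)<\infty$. Let $h\to0$ and apply Gronwall's lemma.
\end{remark}

\subsection{Error in path space}

Here we work in the setting of \cite[Theorem 2.9]{HNS}. Thus $\xi(x,y)=x$, $f=(f_1,f_2)$, and $\sigma$ is block diagonal with blocks $\sigma_1(x)$ and $\sigma_2(x,y)$. In particular $\Gamma=\gamma_1$. Put
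\[
\phi=2\gamma_1\nabla_x\log\bar\mu_x-(f_1-F),\qquad V_t=\frac14\int_0^t\!\!\int|\phi|^2_{\gamma_1^{-1}}\,d\rho_s\,ds .
\]

\begin{thm}\label{thm:path}
In this setting, under Assumptions~\ref{ass:qual} and~\ref{ass:quant},
\begin{equation}\label{eq:path}
\cH(\hat\rho_{[0,t]}|\hat\nu_{[0,t]})\le\cH(\hat\rho_0|\eta_0)+\frac{\kappa^2\big(\sqrt{\cH(\rho_0|\mu)}+\sqrt{V_t}\,\big)^2}{4\aT\aL\lambda_{\min}(\gamma_1)\lambda_{\min}(\gamma_2)} .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:path}. If $|\nabla^2_{xy}\log\mu|\le K$, as in \cite[Lemma C.1]{HNS}, then $\phi$ is centred and $(\kappa+2\Lambda K)$-Lipschitz in $y$. By \eqref{eq:basic} and \eqref{eq:var},
\begin{equation}\label{eq:V}
V_t\le C(\kappa+K)^2\big(t/\aL+\delta H_0/\aT\big).
\end{equation}

\section{Scale separation and sharpness}\label{sec:scale}

\subsection{Error estimates for slow-fast systems}

For \eqref{eq:sf}, $\delta$ is proportional to $\eps$. The two theorems, Remark~\ref{rem:moment} and \eqref{eq:V} give the following.

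\begin{prop}\label{prop:eps}
Suppose that \eqref{eq:sf} satisfies Assumptions~\ref{ass:qual} and~\ref{ass:quant} for $0<\eps\le1/2$, with $\aL,\aT,\kappa,\Lambda$ and $\lambda_{\min}(\gamma_2)$ independent of $\eps$. Let $\eta_0=\hat\rho_0$.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item If $\sup_\eps\int e^{c|F|^2}d\hat\mu<\infty$ for some $c>0$, then $\sup_{t\ge1}\cH(\hat\rho_t|\eta_t)\le A\,\eps\log(1/\eps)\,(1+H_0)$.
\item If $\sigma_1=\sigma_1(x)$ and $\sup_\eps\|\nabla^2_{xy}\log\mu\|_\infty<\infty$, then $\cH(\hat\rho_{[0,t]}|\hat\nu_{[0,t]})\le A\,\eps\,(t+H_0)$.
\end{enumerate}
The constant $A$ does not depend on $\eps$, $t$ or $\rho_0$.
\end{prop}

For reversible systems the effective and averaged dynamics coincide \cite[Section 3.2]{HNS}. Part (i) is then an averaging principle in relative entropy, uniform in time, with slow noise that depends on the fast variable.

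\subsection{The logarithm is necessary}

\begin{thm}\label{thm:sharp}
There is $c>0$ with the following property. For every small $\eps$ there is a system \eqref{eq:sf} on $\R^2\times\R$, with $\gamma_2=1$, that satisfies Assumptions~\ref{ass:qual} and~\ref{ass:quant} with $\aL=\aT=\kappa=1$ and $\Lambda=2$. Its data satisfy $\eta_0=\hat\rho_0$, $m_0=0$, $H_0\le1$, $\Theta_1\le4$ and $\sup_s\cI(\eta_s)\le2$, and yet
\[
\cH(\hat\rho_1|\eta_1)\ge c\,\eps\log(1/\eps).
\]
\end{thm}

In the example, $x_1$ relaxes from far away. In doing so it pushes the fast variable out of equilibrium, and it also serves as a clock. At a time of order $4^{-j}$ before $t=1$, the diffusivity of $x_2$ is modulated at frequency $2^j$. Each frequency leaves an error of order $\eps$.

\begin{proof}
\emph{Step 1: construction.} Let $J=\lfloor c_0\log(1/\eps)\rfloor$ and $R=5^J$, where $c_0>0$ is a small absolute constant fixed below. Choose a nonzero $\beta\in C_c^\infty((1,2))$ with $0\le\beta\le1$, and set
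\[
U(x_2)=\sqrt{1+\eps^2x_2^2},\qquad g(x)=\sum_{j=1}^J\beta\big(4^j(ex_1/R-1)\big)\cos(2^jx_2).
\]
The summands have disjoint supports in $\{0\le x_1\le R\}$, so $|g|\le1$. Let $\nu$ be the probability measure proportional to $e^{-U}$. Since $|U'|\le\eps$, an integration by parts gives
\begin{equation}\label{eq:orth}
\Big|\int\cos(ix_2)\,d\nu\Big|\le\eps\qquad\text{for every integer }i\ne0 .
\end{equation}
Let $G$ be a standard Gaussian variable. Define $\chi$ by $\chi(0)=0$ and
\[
\chi'(w)=\frac12\int_0^\infty e^{-r}\,\E\cos\big(e^{-r}w+\sqrt{1-e^{-2r}}\,G\big)\,dr .
\]
Then $\chi''-w\chi'=-\frac12\sin w$, all derivatives of $\chi$ are bounded, and $\E\chi'(G)=\frac12e^{-1/2}$.

With $\cL_2=\partial_2^2-U'\partial_2$, define the generator in coordinates $(x_1,x_2,w)$ by
\[
\cL=(\partial_1^2-x_1\partial_1)+\big(1+\tfrac12g\sin w\big)\cL_2+\frac2\eps(\partial_w^2-w\partial_w)+\frac2{\sqrt\eps}(x_1-\partial_1)\partial_w-(\cL_2g)\chi'\partial_w .
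\]
The measure $\mu=\cN(0,1)\otimes\nu\otimes\cN(0,1)$ is invariant. Indeed, after integration by parts against $\mu$, the two terms containing $g$ cancel and each of the others vanishes. For fixed $\eps$ the coefficients are smooth and globally Lipschitz.

In the variables $x$ and $y=w+x_1/\sqrt\eps$, the second-order part of $\cL$ is $\partial_1^2+(1+\frac12g\sin w)\partial_2^2+\eps^{-1}\partial_y^2$. So the system has the form \eqref{eq:sf}. Moreover $\bar\mu_x=\cN(x_1/\sqrt\eps,1)$, $\Gamma=\Id$ and $F=(-x_1,-U')$. Assumption~\ref{ass:quant} therefore holds with the stated constants, and $\delta=2\eps$.

\emph{Step 2: the bias.} We return to the coordinates $(x,w)$. Start from $\rho_0^*=\cN(R,1)\otimes\nu\otimes\cN(0,1)$, whose entropy relative to $\mu$ is $R^2/2$. The effective law is $\eta_s^*=\cN(Re^{-s},1)\otimes\nu$. Put
\[
\varphi_s=\sum_{j=1}^Je^{-4^j(1-s)}\cos(2^jx_2),\qquad\psi_s=-g\,\partial_2^2\varphi_s,\qquad\Delta=\int\varphi_1\,d(\eta_1^*-\hat\rho_1^*).
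\]
We write $\simeq$ for equality up to $O(\eps R^{C})$, with absolute constants. Since $(\partial_s+\partial_2^2)\varphi=0$, It\^o's formula and \eqref{eq:orth} give
\[
\Delta\simeq\int_0^1\!\!\int\tfrac12\psi_s\sin w\,d\rho_s^*\,ds .
\]
Next,
\[
\tfrac\eps2(\partial_s+\cL)(\chi\psi_s)=-\tfrac12\psi_s\sin w+\sqrt\eps\,\chi'(x_1-\partial_1)\psi_s+O\big(\eps R^C(1+|w|)\big),
\]
and $\int|w|\,d\rho_s^*\le CR$ by the entropy bound. A second use of It\^o's formula gives
\[
\Delta\simeq\sqrt\eps\int_0^1\!\!\int\chi'(w)\,(x_1-\partial_1)\psi_s\,d\rho_s^*\,ds .
\]
The integrand is $O(R^C)$-Lipschitz. By \eqref{eq:basic}, $\int_0^1m(\rho^*_s)\,ds\le\eps R^2$. By \eqref{eq:basic} and synchronous coupling, $\W^2(\hat\rho_s^*,\eta_s^*)\le C\eps R^2$. Using Talagrand's inequality on the level sets, we may thus replace $\rho_s^*$ by $\eta_s^*\otimes\cN(0,1)$. Gaussian integration by parts in $x_1$ and \eqref{eq:orth} then yield
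\[
\Delta\simeq\frac{\sqrt\eps\,R}{4\sqrt e}\sum_{j=1}^J\int_0^1e^{-s}\,4^je^{-4^j(1-s)}\,\E\beta\big(4^j(e^{1-s}-1+eG/R)\big)\,ds .
\]
Dropping $eG/R$ changes each integral by $O(4^J/R)=o(1)$. After that, the substitution $r=4^j(e^{1-s}-1)$ shows that each integral is at least $e^{-3}\int\beta$. Fix $c_0$ so small that $\sqrt\eps R^C\to0$ for the finitely many exponents $C$ that occur in this proof. Then $\Delta\ge c_1\sqrt\eps RJ$ for an absolute $c_1>0$.

\emph{Step 3: bounded data.} Take $\rho_0=(1-R^{-2})\mu+R^{-2}\rho_0^*$. The stated bounds on the data follow by convexity, because $x_1$ is an autonomous Ornstein--Uhlenbeck process. Let
\[
\Xi=-\lambda\varphi_1\mathbf 1_{\{x_1\ge R/4\}},\qquad\lambda=c_1\sqrt\eps R/8 .
\]
Then $|\Xi|\le1$ for small $\eps$. Under both $\hat\rho_1^*$ and $\eta_1^*$, the coordinate $x_1$ has law $\cN(R/e,1)$. Gaussian tail bounds and \eqref{eq:orth} therefore give
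\[
\int\Xi\,d(\hat\rho_1-\eta_1)\ge\frac{\lambda\Delta}{2R^2},\qquad\int\Xi^2d\eta_1\le\frac{2\lambda^2J}{R^2}.
\]
By the entropy inequality and $e^\Xi\le1+\Xi+\Xi^2$,
\[
\cH(\hat\rho_1|\eta_1)\ge\int\Xi\,d(\hat\rho_1-\eta_1)-\int\Xi^2d\eta_1\ge c_1^2\,\eps J/32 .\qedhere
\]
\end{proof}

\subsection{Two further examples}

\begin{remark}[The initial layer is real]
With $\cL_2$ as above, acting on $x\in\R$, take $\cL=(1+\frac12\sin y)\cL_2+\eps^{-1}(\partial_y^2-y\partial_y)$ and $\rho_0\propto(1+\cos(x/\sqrt\eps))\mu$. Then $H_0$ and $\Theta_t$ are bounded. Conditioning on the fast process shows that
\[
\E\cos(X_\eps/\sqrt\eps)\to\frac12\,\E\exp\Big(-\int_0^1\big(1+\tfrac12\sin\tilde Y_s\big)\,ds\Big),
\]
where $\tilde Y$ is a stationary Ornstein--Uhlenbeck process. By Jensen's inequality this exceeds the effective limit $1/(2e)$. So the error at time $t=\eps$ is of order one, as \eqref{eq:main} allows.
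\end{remark}

\begin{remark}[The constant in \eqref{eq:path} is optimal]\label{rem:OU}
Take $f_1=y-x$, $f_2=-y$, $\sigma_1=\sigma_2=1$ in \eqref{eq:sf}, and start at equilibrium. Then $\bar\mu_x$ is Gaussian with mean $O(\eps)x$ and variance $P_0=1-O(\eps^2)$. For fixed $t$, the right-hand side of \eqref{eq:path} is $\eps t/16+O(\eps^2)$. The variance of the Kalman filter solves $P'=2(1-P)/\eps-P^2/2$. The left-hand side equals $\frac14\int_0^t(P_0-P_s)\,ds$, which is also $\eps t/16+O(\eps^2)$.
\end{remark}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:sharp} show that, under Assumption~\ref{ass:quant}, the worst entropy error at time one is of exact order $\delta\log(1/\delta)$. We note what they do not settle.

\emph{More regular systems.} The coefficients in Theorem~\ref{thm:sharp} depend on $\eps$, although the constants in the hypotheses do not. A single smooth system may converge faster. When the resolved noise does not fluctuate, \cite[Remark 3.3]{HNS} already gives the marginal rate $\eps$, and our improvement in that case is Theorem~\ref{thm:path}.

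\emph{Other parameters.} We have not shown that the dependence on $k$, on $\Theta_t$, or on $t$ in the range $\delta\ll t\ll1$ is optimal. Ellipticity in the resolved directions is used throughout, so deterministic slow variables are not covered.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $p_s=\hat\rho_s$. Apart from $\hat\mu$ and $\eta$, all measures on $\R^k$ below have finite second moments. All curves are weakly continuous, with second moments locally bounded in time. Let $G$ be a standard Gaussian vector, and put
\[
\cE(p)=\int p\log p,\qquad p^\theta=e^{\theta\Delta}p,\qquad\cS_\tau(p)=\int_0^\tau\cI(p^\theta)\,d\theta=\cE(p)-\cE(p^\tau).
\]
Thus $\cS_\tau(p)$ is the entropy stored below the scale $\sqrt\tau$. The functional $\cI$ is convex and lower semicontinuous, $\cI(p^\theta)\le k/(2\theta)$, and $\tau\cI(p^\tau)\le\cS_\tau(p)\le\tau\cI(p)$.

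\subsection{Standard facts}

\begin{enumerate}[label=(F\arabic*),topsep=2pt,itemsep=2pt]
\item If $q$ solves $\mathrm{FP}(b,a)$ with $a\ge0$ and $\iint(|a|+|b|)\,dq_s\,ds<\infty$, then some weak solution of $dX=b\,ds+\sqrt{2a}\,dB$ has marginals $q_s$ \cite{Tr}.

\item If $dX=(F(X)+u_s)\,ds+\sqrt{2\Gamma(X)}\,dB$ with $u$ adapted, then
\[
\cH(\law(X_{[0,t]})|\hat\nu_{[0,t]})\le\cH(\law(X_0)|\eta_0)+\frac14\E\int_0^t|u_s|^2_{\Gamma^{-1}}\,ds .
\]
This is Girsanov's theorem, combined with stopping and lower semicontinuity.

\item Let $\partial_sq+\nabla\cdot(qv)=0$ with $\iint|v|^2dq_s\,ds<\infty$. Then the $\W$-speed of $q$ is at most $\|v_s\|_{L^2(q_s)}$. If also $\int\cI(q_s)\,ds<\infty$, then $\cE(q_s)$ is absolutely continuous with derivative $\int v\cdot\nabla q_s$. If $(q,v)$ and $(q',v')$ are two such curves of positive densities, and $\nabla\varphi$ is the Brenier map from $q_s$ to $q_s'$, then for a.e.\ $s$
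\[
\frac12\frac d{ds}\W^2(q_s,q_s')\le\int(x-\nabla\varphi)\cdot v\,dq_s+\int(x-\nabla\varphi^*)\cdot v'\,dq_s' .
\]
See \cite[Lemma 4.3.4 and Chapters 8 and 10]{AGS}. Almost everywhere, the Alexandrov Hessian $D=\nabla^2\varphi$ satisfies $q_s=q_s'(\nabla\varphi)\det D$ and $(\nabla^2\varphi^*)(\nabla\varphi)=D^{-1}$ \cite{McC}.

\item Consider a nonzero, nonnegative stationary solution of a Fokker--Planck equation on a ball of radius $2$, with bounded drift and a Lipschitz, uniformly elliptic diffusion matrix. For every finite $\mathsf q$, its $W^{1,\mathsf q}$ norm on the concentric unit ball is at most a constant times its infimum there. The constant depends only on $k$, $\mathsf q$ and the bounds on the coefficients. This is the interior estimate combined with Harnack's inequality \cite[Chapter 1]{BKRS}.

\item Let $\vartheta_s$ be the flow of $F$. For $s\le1$ the effective transition density satisfies
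\[
\pi_s(x,x')\le Cs^{-k/2}\exp\big(-|x'-\vartheta_s(x)|^2/(Cs)\big).
\]
This is \cite[Theorem 1.2 and Remark 1.3]{MPZ} applied to $\bar X_s-\vartheta_s(x)$. The drift of that process vanishes at the origin, so $C$ does not depend on $F(0)$.
\end{enumerate}

\subsection{Coupling and mollification}

\begin{lemma}\label{lem:couple}
Let $q$ solve $\mathrm{FP}(b,a)$ on $[0,t]$, with $a\ge0$ bounded. For $\tau\ge0$ put
\[
\mathcal C_\tau=\int_0^t\!\!\int\Big[|b-F|^2+\Big(1+\frac1{\tau+t-s}\Big)|a-\Gamma|^2\Big]dq_s\,ds .
\]
For each $\tau>0$ there is a probability measure $\zeta$ with
\[
\cH(\zeta|\eta_t)\le\cH(q_0|\eta_0)+C\mathcal C_\tau,\qquad\W^2(\zeta,q_t)\le C\tau\,\mathcal C_\tau .
\]
Moreover $\cH(q_t|\eta_t)\le\cH(q_0|\eta_0)+C\mathcal C_0$.
\end{lemma}

\begin{proof}
Assume $\mathcal C_\tau<\infty$. Take $X$ from (F1) and solve
\[
d\tilde X=[F(\tilde X)+\lambda_s(X-\tilde X)]\,ds+\sqrt{2\Gamma(\tilde X)}\,dB,\qquad\tilde X_0=X_0 .
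\]
Since $\Gamma\ge\Lambda^{-1}\Id$, we have $|\sqrt a-\sqrt\Gamma|\le C|a-\Gamma|$. So $y_s=\E|X_s-\tilde X_s|^2$ satisfies
\[
y'\le(C_0-2\lambda)y+2\sqrt y\,\|b-F\|+C\|a-\Gamma\|^2,
\]
with norms in $L^2(q_s)$ and $C_0=C_0(k,\Lambda)$. Choose $\lambda_s=4C_0+(\tau+t-s)^{-1}$. Then $\lambda'\le\lambda^2$ and $C_0\lambda\le\lambda^2/4$, whence
\[
(\lambda y)'+\tfrac12\lambda^2y\le4\|b-F\|^2+C\lambda\|a-\Gamma\|^2 .
\]
Thus $y_t/\tau+\int_0^t\lambda^2y\,ds\le C\mathcal C_\tau$. By (F2), $\zeta=\law(\tilde X_t)$ has the required properties. For the last claim, let $\tau\to0$ and use lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:moll}
For $0<\theta\le1$, the curve $s\mapsto p_s^\theta$ solves $\mathrm{FP}(b_\theta,a_\theta)$, where $\Lambda^{-1}\Id\le a_\theta\le\Lambda\Id$ and
\[
\int\big(|b_\theta-F|^2+|a_\theta-\Gamma|^2\big)\,dp_s^\theta\le C(d_s+\theta).
\]
Its velocity $v_\theta=b_\theta-\nabla\cdot(a_\theta p^\theta)/p^\theta$ can be written as
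\[
v_\theta=F-\Gamma\nabla\log p^\theta+w_\theta,\qquad\int|w_\theta|^2dp_s^\theta\le C(1+d_s+m_s/\theta).
\]
The same holds for solutions of $\mathrm{FP}(F,\Gamma)$, with $d_s=m_s=0$.
\end{lemma}

\begin{proof}
Let $X\sim p_s$ and $X'=X+\sqrt{2\theta}\,G$, with $G$ independent of $X$. Convolving the equation gives $b_\theta(X')=\E[\hat F(s,X)|X']$ and $a_\theta(X')=\E[\hat\Gamma(s,X)|X']$. Differentiating the Gaussian kernel gives
\[
w_\theta(X')=\E\Big[\hat F(s,X)-F(X')+\big(\hat\Gamma(s,X)-\Gamma(X')\big)\frac G{\sqrt{2\theta}}\;\Big|\;X'\Big].
\]
Now use Jensen's inequality, (A3) and \eqref{eq:basic}.
\end{proof}

\subsection{Regularity of the effective dynamics}

\begin{lemma}\label{lem:hardy}
For every density $p$,
\begin{equation}\label{eq:hardy}
\int|\nabla\log\hat\mu|^2dp\le\tfrac14\cI(p)+C\int(1+|F|^2)\,dp .
\end{equation}
The function $\log\hat\mu$ grows at most quadratically. If $(q,v)$ is as in (F3) and $\int\cI(q_s)\,ds<\infty$, then $\cH(q_s|\hat\mu)$ is absolutely continuous with derivative $\int v\cdot\nabla\log(q_s/\hat\mu)\,dq_s$.
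\end{lemma}

\begin{proof}
Let $\mathsf q=2k+2$, and let $B$ be the ball around $x$ of radius $r=1/(1+|F(x)|)$. After rescaling $B$ to the unit ball, the coefficients obey bounds that depend only on $k$ and $\Lambda$. By (F4),
\[
\|\nabla\log\hat\mu\|_{L^{\mathsf q}(B)}\le Cr^{k/\mathsf q-1}.
\]
On the unit ball, $H^1$ embeds compactly into $L^{2\mathsf q/(\mathsf q-2)}$. Hence H\"older's and Ehrling's inequalities give, for any $c>0$,
\[
\int_B|\nabla\log\hat\mu|^2p\le c\int_B|\nabla\sqrt p|^2+C_c\,r^{-2}\int_Bp .
\]
On $B$ we have $r^{-2}\le C(1+|F|^2)$. Summing over a Besicovitch cover proves \eqref{eq:hardy}. By Morrey's inequality, $\log\hat\mu$ oscillates by at most $C$ on each such ball. Chaining balls along a segment gives the quadratic growth.

In view of (F3), it remains to differentiate $\int\log\hat\mu\,dq_s$. Let $\chi_R$ be a standard cut-off at radius $R$, and test the continuity equation with mollifications of $\chi_R\log\hat\mu$. Their gradients converge in $L^{\mathsf q}$. They therefore converge in $L^2(q_s\,ds)$, because $\|q_s\|_{L^{\mathsf q/(\mathsf q-2)}}\le C(1+\cI(q_s))$. Finally let $R\to\infty$, using \eqref{eq:hardy}, the quadratic growth and the second moments.
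\end{proof}

\begin{lemma}\label{lem:fisher}
Every law $\eta_u$ of the effective dynamics satisfies $\cI(\eta_u)\le C\big(1/u+\int|F|^2d\eta_0\big)$ for $0<u\le1$.
\end{lemma}

\begin{proof}
If $q$ solves $\mathrm{FP}(F,\Gamma)$, then (F3), Lemma~\ref{lem:moll} and $|\nabla\cdot F|\le C$ give
\begin{equation}\label{eq:deBruijn}
\frac d{ds}\cE(q_s^\theta)\le-\frac1{2\Lambda}\cI(q_s^\theta)+C .
\end{equation}
Take $q_s=\pi_s(x,\cdot)$ and $s\in I=[u/3,2u/3]$. By (F5), $q_s$ is bounded by $Cu^{-k/2}$ and has variance at most $Cu$. So $|\cE(q_s^\theta)+\frac k2\log u|\le C$ for $\theta\le u$. Integrating \eqref{eq:deBruijn} and letting $\theta\to0$ gives $\int_I\cI(\pi_s(x,\cdot))\,ds\le C$ for all $x$. By the semigroup property and convexity,
\[
\frac u3\,\cI(\pi_u(x,\cdot))\le\int_I\int\pi_{u-s}(x,x')\,\cI(\pi_s(x',\cdot))\,dx'\,ds\le C\int\sup_{s\in I}\pi_s(x,x')\,dx' .
\]
For $s\in I$ we have $\pi_s(x,x')\le C\mathsf n(x'-\vartheta_s(x))$, where $\mathsf n$ is a Gaussian density of variance $Cu$. The last integral is therefore at most
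\[
C\Big(1+\|\nabla\mathsf n\|_{L^1}\int_I|F(\vartheta_s(x))|\,ds\Big)\le C\big(1+\sqrt u\,|F(x)|\big).
\]
Thus $\cI(\pi_u(x,\cdot))\le C(1/u+|F(x)|^2)$. Average over $x\sim\eta_0$ and use convexity again.
\end{proof}

\subsection{Small scales}

The size of the oscillations of $p$ at scale $\sqrt\tau$ is measured by
\[
\omega_\tau(p)=\tau\,\cI(p^\tau)+\tau^{-1}\W^2(p,p^\tau).
\]

\begin{lemma}\label{lem:omega}
For all probability measures $p,\zeta,\eta$,
\[
\omega_\tau(p)\le C\big[\tau^{-1}\W^2(p,\zeta)+\cH(\zeta|\eta)+\tau\cI(\eta)\big].
\]
\end{lemma}

\begin{proof}
Let $q$ be a density and $h=\sqrt{2\theta}\,G$. Then $\nabla q^\theta(x)=(8\theta)^{-1/2}\,\E[G(q(x+h)-q(x-h))]$. Factor the bracket as a difference of squares of $\sqrt q$. The Cauchy--Schwarz inequality gives
\[
\cI(q^\theta)\le\frac1{2\theta}\,\E\big[|G|^2\,\|\sqrt q(\cdot+2h)-\sqrt q\|_2^2\big].
\]
Since $\|\sqrt\eta(\cdot+2h)-\sqrt\eta\|_2^2\le|h|^2\cI(\eta)$, it follows that
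\begin{equation}\label{eq:hell}
\cI(q^\theta)\le C\big[\theta^{-1}\|\sqrt q-\sqrt\eta\|_2^2+\cI(\eta)\big].
\end{equation}
The squared Hellinger distance is at most the relative entropy, and $\cH(p^\theta|\zeta^\theta)\le\W^2(p,\zeta)/(4\theta)$. Apply \eqref{eq:hell} with $\theta=\tau/2$ to the pair $p^{\tau/2},\eta^{\tau/2}$, and insert $\zeta^{\tau/2}$ by the triangle inequality. This bounds $\tau\cI(p^\tau)$. For the other term, (F3) gives
\[
\W(p,p^\tau)\le2\W(p,\zeta)+\int_0^\tau\sqrt{\cI(\zeta^\theta)}\,d\theta ,
\]
and we apply \eqref{eq:hell} with $q=\zeta$.
\end{proof}

The next lemma controls all scales below $\sqrt\tau$ at once, on average in time. It uses no regularity of $\hat\Gamma$.

\begin{lemma}\label{lem:small}
Let $I\subset[0,\infty)$ be a closed interval of length $\tau\le1$. Then
\[
\frac1\tau\int_I\cS_\tau(p_s)\,ds\le C\Big[\sup_{s\in I}\omega_\tau(p_s)+\tau+\frac1\tau\int_Id_s\,ds\Big].
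\]
\end{lemma}

\begin{proof}
Fix $0<\theta<\tau$. Put $P=p_s^\theta$, $Q=p_s^\tau$ and $W=\W(P,Q)$, so that $W^2\le2k\tau$. We differentiate $W^2/2$ by (F3), with the velocities of Lemma~\ref{lem:moll}. The drifts contribute
\[
\int(x-\nabla\varphi)\cdot\big(b_\theta-b_\tau(\nabla\varphi)\big)\,dP\le C(d_s+\tau).
\]
The distributional Hessian of a convex function dominates its Alexandrov Hessian. Hence, for a smooth bounded matrix field $a\ge0$ with $\nabla\cdot(aP)/P\in L^2(P)$,
\begin{equation}\label{eq:ibp}
-\int(x-\nabla\varphi)\cdot\big(\nabla\cdot(aP)\big)\,dx\le\int a:(\Id-D)\,dP .
\end{equation}
To justify this, insert a cut-off and remove it by monotone convergence, using $x-\nabla\varphi\in L^2(P)$. The same inequality holds for $Q$ and $\varphi^*$.

Let $c=1/(2\Lambda)$, $A=a_\theta-c\Id$ and $A'=a_\tau(\nabla\varphi)-c\Id$. Apply \eqref{eq:ibp} to $P$ with $a=a_\theta$, and to $Q$ with $a=a_\tau-c\Id$. The diffusion terms then contribute at most
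\[
\int\big[A:(\Id-D)+A':(\Id-D^{-1})\big]dP+c\int\tr(\Id-D)\,dP-c\int(x-\nabla\varphi^*)\cdot\nabla Q\,dx .
\]
We bound these three terms in turn, using the Frobenius norm.

Expanding $|\sqrt A\,D^{1/2}-\sqrt{A'}\,D^{-1/2}|^2\ge0$ shows that the first integrand is at most $|\sqrt A-\sqrt{A'}|^2$. Since $A,A'\ge c\Id$, this is at most $C|A-A'|^2$. By Lemma~\ref{lem:moll} and (A3), its integral is at most $C(d_s+\tau)$.

For the second term, $\tr(\Id-D)\le-\log\det D$, and $\int\log\det D\,dP=\cE(P)-\cE(Q)$ by (F3). The third term is at most $cW\sqrt{\cI(Q)}$. Altogether,
\[
\frac12\frac d{ds}W^2+c\,\big[\cE(P)-\cE(Q)\big]\le cW\sqrt{\cI(Q)}+C(d_s+\tau).
\]
Integrate over $I$ and let $\theta\to0$. Then $\cE(P)-\cE(Q)$ increases to $\cS_\tau(p_s)$, and $W\to\W(p_s,p_s^\tau)$ uniformly. Finally, $\W(p,p^\tau)\sqrt{\cI(p^\tau)}\le\omega_\tau(p)$.
\end{proof}

\subsection{Conclusion of the proof}

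Fix $t$ and write $\Theta=\Theta_t$. For $s\in[t-T,t]$ and $\theta\le1$ we have $\int(1+|F|^2)\,dp_s^\theta\le C\Theta$.

\medskip
\emph{Step 1: the mollified entropy.} For $0<\tau\le1$ and $s\in[t-T,t]$, put $\Psi_s=\cH(p_s^\tau|\hat\mu)$. Since $\cH(p_s|\hat\mu)\le H_0$ and $\log\hat\mu$ grows at most quadratically, $\cS_\tau(p_s)$ is finite. Lemma~\ref{lem:hardy}, applied along the heat flow, gives
\[
\cH(p_s|\hat\mu)-\Psi_s=\cS_\tau(p_s)-\int_0^\tau\!\!\int\nabla\log\hat\mu\cdot\nabla p_s^\theta\,dx\,d\theta .
\]
By Young's inequality and \eqref{eq:hardy}, the inner integral is at most $\frac12\cI(p_s^\theta)+C\Theta$ in modulus. Therefore
\begin{equation}\label{eq:equiv}
m_s+\tfrac12\cS_\tau(p_s)-C\tau\Theta\le H_s-\Psi_s\le m_s+\tfrac32\cS_\tau(p_s)+C\tau\Theta .
\end{equation}
In particular $\cS_\tau(p_s)\le2H_0+C\tau\Theta$. Lemmas~\ref{lem:moll} and~\ref{lem:hardy} also give
\begin{equation}\label{eq:Psi}
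|\Psi_s'|\le C\big[\cI(p_s^\tau)+\Theta+d_s/\tau\big].
\end{equation}

\emph{Step 2: reduction to small scales.} We claim that, for $0<\tau\le T$,
\begin{equation}\label{eq:red}
\cH(p_t|\eta_t)\le\cH(p_0|\eta_0)+C\Big[\int_0^t\Big(d_s+\frac{m_s}{\tau+t-s}\Big)ds+\sup_{t-\tau\le s\le t}\cS_\tau(p_s)+\tau\Theta\Big].
\end{equation}
Let $q=p$ on $[0,t-\tau]$. On three further intervals of length $\tau/3$, let $q$ run through
\[
p_{t-\tau}^\theta\quad(\theta:0\to\tau),\qquad p_s^\tau\quad(s:t-\tau\to t),\qquad p_t^\theta\quad(\theta:\tau\to0),
\]
each parameter moving at constant speed. Then $q_t=p_t$. On $[t-\tau,t]$ the curve $q$ has a velocity $v$, and by Lemma~\ref{lem:moll} the integral of $\cI(q_s)+\|v_s\|^2_{L^2(q_s)}$ over this interval is at most $C$ times the bracket in \eqref{eq:red}. There $q$ solves $\mathrm{FP}(b,\Gamma)$ with
\[
b=v+\nabla\cdot\Gamma+\Gamma\nabla\log q .
\]
So the diffusion matrix of $q$ differs from $\Gamma$ only for $s\le t-\tau$, where $(t-s)^{-1}\le2(\tau+t-s)^{-1}$. The last claim of Lemma~\ref{lem:couple} and \eqref{eq:basic} prove \eqref{eq:red}.

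Taking $\tau=T$ gives the crude bound
\begin{equation}\label{eq:crude}
\cH(p_t|\eta_t)+m_t\le\cH(p_0|\eta_0)+C\big[(1+\delta)H_0+T\Theta\big].
\end{equation}

\emph{Step 3: from averages to fixed times.} Let $0<\tau\le1$. Shift time so that $[t-T,t]$ becomes $[0,T]$. This can only decrease the initial entropy, so $H_0$ remains an upper bound for it. Let $\tilde\eta$ be the effective law started from $p$ at the new time $0$. Put
\[
h_s=H_{(s-\tau)_+}-H_s,\qquad\Phi_s=h_s+m_s+\cS_\tau(p_s),\qquad K_s=\int_0^s\frac{d_r}{\tau+s-r}\,dr .
\]
By Step 1, $\Phi_s\le C(H_0+\tau\Theta)$. By Lemmas~\ref{lem:couple} and~\ref{lem:omega},
\begin{equation}\label{eq:om}
\omega_\tau(p_s)\le C\big[K_s+\tau\cI(\tilde\eta_s)\big].
\end{equation}
Let $I_s=[(s-2\tau)_+,s]$. Then $K_r\le3K_s$ for $r\in I_s$, and $\tau^{-1}\int_{I_s}d_r\,dr\le3K_s$.

Since $H$ is nonincreasing, every $s'\le(s-\tau)_+$ satisfies
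\[
h_s+(H_s-\Psi_s)\le(H_{s'}-\Psi_{s'})+(\Psi_{s'}-\Psi_s).
\]
For such $s'$ in $I_s$, the bounds \eqref{eq:equiv}, \eqref{eq:Psi} and \eqref{eq:om} turn this into
\[
\Phi_s\le C\Big[m_{s'}+\cS_\tau(p_{s'})+K_s+\tau\Theta+\tau\sup_{r\in I_s}\cI(\tilde\eta_r)\Big].
\]
If $s\ge2\tau$, average over $s'\in[s-2\tau,s-\tau]$ and use Lemma~\ref{lem:small} and \eqref{eq:om}. If $s<2\tau$, take $s'=0$ and use $\cS_\tau(p_0)\le\tau\cI(\tilde\eta_0)$. In both cases,
\begin{equation}\label{eq:key}
\Phi_s\le C_1\Big[K_s+\tau\Theta+\tau\sup_{r\in I_s}\cI(\tilde\eta_r)+m_0\mathbf 1_{\{s<2\tau\}}\Big],
\end{equation}
where $C_1=C_1(k,\Lambda)\ge1$ does not depend on $\tau$.

\medskip
\emph{Step 4: choice of scale.} Set
\[
N=12C_1,\qquad\tau=N\delta\log(2+T/\delta)\ge\delta .
\]
If $2\tau>T$, then \eqref{eq:main} follows from \eqref{eq:crude}. If $\tau>1$, so does \eqref{eq:main2}. We may thus assume $\tau\le1$.

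Cut the integral $K_s$ into pieces of length $\tau$. By \eqref{eq:basic}, the piece ending at $s-j\tau$ is at most $\delta h_{s-j\tau}/(\tau(j+1))$. Moreover
\[
\frac\delta\tau\sum_{0\le j\le T/\tau}\frac1{j+1}\le\frac3N .
\]
Consequently
\begin{equation}\label{eq:K}
K_s\le\frac3N\sup_{[0,s]}\Phi\qquad\text{and}\qquad K_s\le\frac3N\sup_{[s/2,s]}\Phi+\frac{2\delta}sH_0 .
\end{equation}
For the second bound, the integral over $[0,s/2]$ is estimated directly by \eqref{eq:basic}.

To prove \eqref{eq:main}, assume $2\tau\le T$. Put $\mathcal B=1+H_0+T\Theta$ and $\Phi^*=\sup_{s\le T}s\Phi_s<\infty$. For $s<4\tau$, the a priori bound on $\Phi$ gives $s\Phi_s\le C\tau\mathcal B$. For $s\ge4\tau$, Lemma~\ref{lem:fisher} gives $\cI(\tilde\eta_r)\le C(1/s+\Theta)$ on $I_s$. So \eqref{eq:key} and the second bound in \eqref{eq:K} give
\[
s\Phi_s\le\tfrac12\Phi^*+C\tau\mathcal B .
\]
Hence $\Phi^*\le C\tau\mathcal B$. It follows that $K_T$ and $\sup_{[T/2,T]}\Phi$ are at most $C\tau\mathcal B/T$. Now return to the original time and apply \eqref{eq:red}. The times before $t-T$ contribute at most $2\delta H_0$ to the integral, and the later times at most $3K_T$. This proves \eqref{eq:main}.

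To prove \eqref{eq:main2}, note that no time shift occurs when $t\le1$. By \eqref{eq:key} and the first bound in \eqref{eq:K},
\[
K_t+\sup_{[0,t]}\Phi\le C\Big[m_0+\tau\Theta+\tau\sup_{s\le t}\cI(\eta_s)\Big].
\]
Apply \eqref{eq:red} at the scale $\min\{\tau,t\}$. If $t<\tau$, use $\cS_t\le\cS_\tau$ and $\int_0^tm_s(2t-s)^{-1}ds\le\sup\Phi$. This proves \eqref{eq:main2}.\qed

\section{Proof of Theorem~\ref{thm:path}}\label{app:path}

We may assume $V_t<\infty$. The idea is to find an entropy balance whose source term is \emph{linear} in the law. Conditioning on the past of $X$ then costs nothing on average.

\medskip
\emph{Step 1: the balance.} Let $\zeta_s$, $s_0\le s\le s_1\le t$, be the law of a solution of \eqref{eq:sde}, with $\zeta_s$ bounded by a constant multiple of $\rho_s$. Put
\[
u=\zeta/\mu,\quad\hat u=\hat\zeta/\hat\mu,\quad g=\nabla_x\log u,\quad\hat g=\nabla\log\hat u,\quad\mathcal D(\zeta)=\int|\nabla_y\log u|^2_{\gamma_2}\,d\zeta .
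\]
We claim that
\begin{equation}\label{eq:lin}
m(\zeta_{s_1})-m(\zeta_{s_0})+\int_{s_0}^{s_1}\mathcal D(\zeta_s)\,ds\le\int_{s_0}^{s_1}\!\!\int\Big(\tfrac14|\phi|^2_{\Gamma^{-1}}u+\phi\cdot\nabla_xu\Big)d\mu\,ds .
\end{equation}
The functions $g$, $f_1-F$ and $\phi$ lie in $L^2(\zeta_s\,ds)$, by \eqref{eq:EDI}, \eqref{eq:var} and $V_t<\infty$. Hence so does $\nabla_x\log\bar\mu_x$. Differentiating $\hat u=\int u\,\bar\mu_x\,dy$ gives
\begin{equation}\label{eq:ghat}
\hat g=\int\big(g+\nabla_x\log\bar\mu_x\big)\,d\bar\zeta_x ,
\end{equation}
so $\hat g$ is square integrable too. Since $\nabla\log\hat\zeta=\hat g+\nabla\log\hat\mu$, applying \eqref{eq:hardy} to $\chi_R^2\hat\zeta$ and absorbing shows that $\int\cI(\hat\zeta_s)\,ds<\infty$.

The velocity of $\hat\zeta$ is
\[
\int(f_1-F)\,d\bar\zeta_x-\Gamma\hat g+j,\qquad j=F-\nabla\cdot\Gamma-\Gamma\nabla\log\hat\mu .
\]
Here $j\in L^2(\hat\zeta_s\,ds)$ and $\nabla\cdot(\hat\mu j)=0$. Testing the last identity with $\chi_R\hat u$ and letting $R\to\infty$ gives $\int j\cdot\hat g\,d\hat\zeta=0$. By Lemma~\ref{lem:hardy},
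\[
\frac d{ds}\cH(\hat\zeta_s|\hat\mu)=\int\big[(f_1-F)\cdot\hat g-|\hat g|_\Gamma^2\big]d\zeta_s .
\]
Subtract this from \eqref{eq:EDI}. The left-hand side of \eqref{eq:lin} is then at most the time integral of
\[
\int\big[|\hat g|_\Gamma^2-|g|_\Gamma^2-(f_1-F)\cdot\hat g\big]d\zeta=\int\big[\phi\cdot\hat g-|\hat g-g|_\Gamma^2\big]d\zeta\le\int\big[\phi\cdot g+\tfrac14|\phi|^2_{\Gamma^{-1}}\big]d\zeta ,
\]
where the equality uses \eqref{eq:ghat}. This proves \eqref{eq:lin}.

\medskip
\emph{Step 2: finitely many observations.} Fix a finite time grid in $[0,t]$ and a finite Borel partition of $\R^k$. Let $\mathcal G_s$ be generated by the cells that contain $X$ at the grid times up to $s$. For an atom $A$ of $\mathcal G_s$ of positive probability, let $\rho_s^A$ be the law of $Z_s$ given $A$. By the Markov property, Step 1 applies to $\rho^A$ between consecutive grid times.

At a grid time $s$, the new information is a function of $X_s$. It does not change the law of $Y_s$ given $X_s$ and the earlier observations. So $\sum_A\mathbb P(A)\,m(\rho_s^A)$ does not jump. Sum \eqref{eq:lin} over atoms and intervals, and use $\sum_A\mathbb P(A)\rho_s^A=\rho_s$. This gives
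\[
\int_0^t\sum_A\mathbb P(A)\,\mathcal D(\rho_s^A)\,ds\le m_0+V_t+\int_0^t\!\!\int\phi\cdot\nabla_x\log\frac{\rho_s}\mu\,d\rho_s\,ds\le\big(\sqrt{H_0}+\sqrt{V_t}\big)^2 ,
\]
by the Cauchy--Schwarz inequality and \eqref{eq:EDI}. With (A1) and (A2) we obtain
\begin{equation}\label{eq:filter}
\int_0^t\E\big|\E[f_1(Z_s)\,|\,\mathcal G_s,X_s]-F(X_s)\big|^2ds\le\frac{\kappa^2\big(\sqrt{H_0}+\sqrt{V_t}\big)^2}{\aT\aL\lambda_{\min}(\gamma_2)} .
\end{equation}

\emph{Step 3: the limit.} Refine the grids and partitions so that $\mathcal G_s\vee\sigma(X_s)$ increases to $\mathcal F_s^X=\sigma(X_r:r\le s)$. By martingale convergence, \eqref{eq:filter} holds with conditioning on $\mathcal F_s^X$. By the innovation theorem \cite[Chapter 7]{LS},
\[
dX_s=\E[f_1(Z_s)\,|\,\mathcal F_s^X]\,ds+\sqrt{2\Gamma(X_s)}\,dB_s
\]
for an $\mathcal F^X$-Brownian motion $B$. Now (F2) gives \eqref{eq:path}.\qed

\end{document}
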